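\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Hess}{\mathcal{H}\mathrm{ess}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\inv}{Inv}
\DeclareMathOperator{\pos}{pos}
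\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Fl}{Fl}

\begin{document}
\parskip=4pt
\baselineskip=14pt

\title[Closure relations for Hessenberg--Schubert cells]{Closure relations for Hessenberg--Schubert cells in regular Hessenberg varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A regular Hessenberg variety is paved by its intersections with the Schubert cells. Insko, Precup, and Woo determined the closure relations among these cells for the minimal indecomposable Hessenberg space. We consider arbitrary Hessenberg spaces and show that the answer depends sharply on the nilpotent part of the regular element. For a generic regular semisimple element in any Lie type, the cells meeting a given cell closure are indexed by a translate of a Bruhat interval. For a regular nilpotent matrix, and for every family of regular matrices whose nilpotent parts have polynomially growing rank, it is NP-hard to decide whether one cell meets the closure of another. This holds even for Hessenberg functions with only two values. We also show that, for every Jordan type, the containment relations among cell closures record the nonvanishing of all type A Schubert structure constants.
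\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the closure relations among the affine cells that pave a regular Hessenberg variety, with no restriction on the Hessenberg space. There are two such relations. A cell may \emph{meet} the closure of another, or it may be \emph{contained} in that closure. We compute the first relation for generic regular semisimple elements in all Lie types, and we prove that computing it is NP-hard once the regular element has a large nilpotent part. We show that the second relation includes the vanishing problem of Schubert calculus.

Let $G$ be a connected complex reductive group with Lie algebra $\fg$, Borel subgroup $B$, and Weyl group $W$. De~Mari, Procesi, and Shayman~\cite{DPS} attached a subvariety $\Hess(X,H)$ of the flag variety $\cb=G/B$ to each $X\in\fg$ and each Hessenberg space $H\subseteq\fg$; the definitions are recalled in Section~\ref{sec.prelim}. Suppose $X$ is regular and in standard form. By work of Tymoczko~\cite{Tymoczko} and Precup~\cite{Precup13}, each Schubert cell $C_w$ intersects $\Hess(X,H)$ in an affine space or in the empty set. We write
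\[
Y_w:=C_w\cap\Hess(X,H)\quad\text{and}\quad Z_w:=\overline{Y_w}
\]
for this \emph{Hessenberg--Schubert cell} and the corresponding \emph{Hessenberg--Schubert variety}. When $H=\fg$, the conditions $Y_v\cap Z_w\neq\emptyset$ and $Y_v\subseteq Z_w$ both say that $v\leq w$ in Bruhat order. In general they differ, and one would like to know what takes the place of Bruhat order.

Two cases have been understood. Insko, Precup, and Woo~\cite{IPW} settled both relations for the minimal indecomposable Hessenberg space $H_\Delta$, for all regular $X$ and all Lie types. Their criteria involve only descent sets and, for nonempty cells, do not depend on $X$. For regular semisimple $X$ in type A, Cho, Hong, and Lee~\cite{CHL} found the torus fixed points of $Z_w$ for every $H$, and Harada and Precup~\cite{HP} recognized this set as a translated Bruhat interval. That description is an input to work on the smoothness of $Z_w$, such as~\cite{HLP}. Both~\cite{HP} and~\cite{IPW} pose the problem of understanding the cell closures in general.

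Our first result extends the theorem of~\cite{CHL, HP} to all Lie types, for generic semisimple elements. Sommers and Tymoczko~\cite{ST} showed that $H$ determines a reduced factorization $w=\tau_w y_w$ of each $w\in W$, in which $y_w$ is the shortest element with the same Hessenberg inversions as $w$. Let $\ft$ denote the Lie algebra of a maximal torus of $B$. The following is Theorem~\ref{thm.semisimple} below.

\begin{THM}\label{THM.1}
There is a dense Zariski open set $\ft^\circ\subseteq\ft$ of regular elements with the following property. For every $S\in\ft^\circ$, every Hessenberg space $H$, and all $v,w\in W$, the cells of $\Hess(S,H)$ satisfy
\[
Y_v\cap Z_w\neq\emptyset\iff \tau_w^{-1}v\leq y_w .
\]
\end{THM}

The type A proofs analyze paths in a graph attached to $H$, and they apply to every regular semisimple element. Our proof is uniform in the Lie type and uses total positivity. Outside type A, we do not know whether the genericity hypothesis can be dropped.

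Theorem~\ref{THM.1} and the results of~\cite{IPW} suggest that a similar rule should hold for all regular $X$. Our second result, Theorem~\ref{thm.hard} below, shows that no efficiently checkable rule exists unless $\mathrm{P}=\mathrm{NP}$. In type A we index Hessenberg spaces by Hessenberg functions $h$. We write $X_J$ for the regular matrix associated to a set $J$ of simple roots, so the nilpotent part of $X_J$ has rank $|J|$.

\begin{THM}\label{THM.2}
Fix $\varepsilon>0$. For each $n$ let $J_n$ be a set of simple roots of $\mathfrak{gl}_n(\C)$, computable in time polynomial in $n$, such that $|J_n|\geq n^\varepsilon$ for large $n$. Given $n$, $h$, and $v,w\in S_n$, it is NP-hard to decide whether $Y_v\cap Z_w\neq\emptyset$ in $\Hess(X_{J_n},h)$. This remains true if $h$ is required to take only two values.
\end{THM}

For example, Theorem~\ref{THM.2} applies to regular nilpotent Hessenberg varieties. It also applies to regular matrices with $\lfloor n/2\rfloor$ Jordan blocks of size two. In contrast, the criterion of Theorem~\ref{THM.1} can be checked for permutations in polynomial time.

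The containment relation is complicated even in the semisimple case. The following is Theorem~\ref{thm.contain} below.

\begin{THM}\label{THM.3}
Let $n\geq 6r$ and $u_1,u_2,u_3\in S_r$. There are explicit permutations $v,w\in S_n$ and a Hessenberg function $h$ with three values such that, for every set $J$ of simple roots, the cells of $\Hess(X_J,h)$ satisfy
\[
Y_v\subseteq Z_w\iff [\overline{C_{u_1}}]\cdot[\overline{C_{u_2}}]\cdot[\overline{C_{u_3}}]\neq 0\ \text{ in } H^*(\Fl(\C^r)).
\]
\end{THM}

Theorems~\ref{THM.2} and~\ref{THM.3} both follow from Theorem~\ref{thm.chart}, which describes a family of Hessenberg--Schubert varieties exactly on an open subset of $\Hess(X_J,h)$. On this subset, a flag lies in $Z_w$ precisely when an associated Schubert problem has a solution. The construction is built on the Kempf--Laksov resolution~\cite{KL}. A related incidence problem, for cells in graded Hilbert schemes of the plane, was studied by Evain~\cite{Evain}.

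Section~\ref{sec.prelim} fixes notation. We prove Theorem~\ref{THM.1} in Section~\ref{sec.semisimple} and construct our family of Hessenberg--Schubert varieties in Section~\ref{sec.family}. Sections~\ref{sec.hard} and~\ref{sec.contain} contain the proofs of Theorems~\ref{THM.2} and~\ref{THM.3}, respectively.

\section{Preliminaries}\label{sec.prelim}

We collect the facts about flag varieties and Hessenberg varieties that are used below.

\subsection{Flag varieties and Weyl groups}
Fix a maximal torus $T\subseteq B$. Let $U$ be the unipotent radical of $B$ and $B^-$ the opposite Borel subgroup, and write $\ft$, $\fu$, and $\fb$ for the Lie algebras of $T$, $U$, and $B$. The sets of roots, positive roots, and simple roots are $\Phi$, $\Phi^+$, and $\Delta$. We fix Chevalley generators $E_\alpha\in\fg_\alpha$ for $\alpha\in\Delta$, and a representative $\dot w\in N_G(T)$ of each $w\in W$. Let $\ft_\reg$ be the set of elements of $\ft$ on which no root vanishes.

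The Schubert cell of $w$ is $C_w=U\dot wB/B$, and $\dot vB\in\overline{C_w}$ if and only if $v\leq w$. Set $\inv(w)=\{\gamma\in\Phi^+\mid w(\gamma)\notin\Phi^+\}$ and $\ell(w)=|\inv(w)|$. A product $w=\tau y$ is \emph{reduced} if $\ell(w)=\ell(\tau)+\ell(y)$, and in this case $\dot\tau C_y\subseteq C_w$.

For $v\in W$, let $\mathcal{O}_v:=\dot vB^-B/B$. This is an open subset of $\cb$ containing $C_v$, and a one-parameter subgroup of $T$ contracts it to $\dot vB$. We obtain the following.

\begin{fact}\label{fact.contract}
A closed $T$-stable subset of $\cb$ that meets $\mathcal{O}_v$ contains $\dot vB$.
\end{fact}

\subsection{Regular Hessenberg varieties}
A \emph{Hessenberg space} is an $\Ad(B)$-stable subspace $H\subseteq\fg$ containing $\fb$. We set $\Phi_H=\{\gamma\in\Phi^+\mid\fg_{-\gamma}\subseteq H\}$ and $\inv_H(w)=\inv(w)\cap\Phi_H$. The \emph{Hessenberg variety} of $X\in\fg$ and $H$ is
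\[
\Hess(X,H)=\{gB\in\cb\mid\Ad(g^{-1})(X)\in H\}.
\]
Given $J\subseteq\Delta$, choose $S_J\in\ft$ such that the roots vanishing on $S_J$ are exactly those in the span of $J$, and put
\[
X_J=S_J+\sum_{\alpha\in J}E_\alpha .
\]
Up to conjugacy these are all the regular elements of $\fg$. We write $N=\sum_{\alpha\in\Delta}E_\alpha$ for the regular nilpotent element. The next statement comes from~\cite{DPS, Tymoczko, Precup13}; see also~\cite[Lemma~1]{Precup18}.

\begin{prop}\label{prop.paving}
If $Y_w=C_w\cap\Hess(X_J,H)$ is nonempty, then it is isomorphic to an affine space of dimension $|\inv_H(w)|$.
\end{prop}

We write $Y_w(X)$ and $Z_w(X)$ when the regular element needs to be displayed.

\subsection{The type A case}\label{sec.typeA}
Let $G=GL_n(\C)$ and $[n]=\{1,\ldots,n\}$. We identify $\cb$ with the variety $\Fl(\C^n)$ of complete flags $F=(F_1\subset\cdots\subset F_n)$. Let $e_1,\ldots,e_n$ be the standard basis and $V_a=\Span(e_1,\ldots,e_a)$. The \emph{leading index} of a nonzero vector $f$ is the least $a$ such that $f\in V_a$. A flag $F$ lies in $C_w$ if and only if each $F_p$ has a basis with leading indices $w(1),\ldots,w(p)$.

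Hessenberg spaces correspond to nondecreasing functions $h:[n]\to[n]$ with $h(p)\geq p$, and
\[
\Hess(X,h)=\{F\mid XF_p\subseteq F_{h(p)}\text{ for all }p\}.
\]
The set $\inv_H(w)$ consists of the pairs $(p,q)$ with $p<q\leq h(p)$ and $w(p)>w(q)$.

The matrix $X_J$ is in Jordan form, with $e_{a-1}$ and $e_a$ in the same block exactly when the simple root $\alpha_{a-1}$ lies in $J$. Each $V_a$ is $X_J$-stable. Since $X_J$ is regular, $\C^n$ is a cyclic $\C[X_J]$-module, and therefore so is every subquotient $V_b/V_a$.

Let $R$ and $A$ be complete flags in an $r$-dimensional space $M$. Their \emph{relative position} $\pos(R,A)$ is the unique $\pi\in S_r$ for which $M$ has a basis $f_1,\ldots,f_r$ with
\begin{equation}\label{eqn.pos}
R_i=\Span(f_1,\ldots,f_i)\quad\text{and}\quad A_i=\Span(f_{\pi(1)},\ldots,f_{\pi(i)})\quad\text{for all }i.
\end{equation}
The condition $\pos(R,A)\leq\pi$ is closed in the pair $(R,A)$. For $u\in S_r$, the set
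\[
\Omega_u(A):=\{R\in\Fl(M)\mid\pos(R,A)\leq u^{-1}\}
\]
is the Schubert variety of $u$ with respect to $A$. That is, if $M=\C^r$ and $A=gB$, then $\Omega_u(A)=g\overline{C_u}$.

\section{The regular semisimple case in all Lie types}\label{sec.semisimple}

In this section we prove Theorem~\ref{THM.1}. We reduce to a special class of Weyl group elements $y$, and then exhibit one point of $Y_y$ whose $T$-orbit closure contains every fixed point of $\overline{C_y}$. Since the center of $\fg$ lies in every Hessenberg space, we may assume that $G$ is semisimple and simply connected.

\begin{definition}
An element $y\in W$ is \emph{$H$-admissible} if $y^{-1}(\Delta)\subseteq\Phi^+\cup(-\Phi_H)$, or equivalently, if $\Ad(\dot y^{-1})(N)\in H$.
\end{definition}

Suppose $w$ is not $H$-admissible. Then there exists $\alpha\in\Delta$ with $-w^{-1}(\alpha)\in\Phi^+\setminus\Phi_H$, and replacing $w$ by $s_\alpha w$ deletes this one root from $\inv(w)$. Repeating this step produces a reduced factorization
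\begin{equation}\label{eqn.factor}
w=\tau_wy_w\quad\text{with $y_w$ $H$-admissible and }\inv_H(y_w)=\inv_H(w).
\end{equation}
The factorization is unique by~\cite{ST}. The next lemma appears in~\cite[Prop.~3.14]{HP} in type A, and in a remark of~\cite[\S4]{IPW} in general.

\begin{lemma}\label{lemma.translate}
Let $S\in\ft_\reg$, and let $w=\tau y$ be the factorization~\eqref{eqn.factor}. Then $Z_w(S)=\dot\tau Z_y(\tau^{-1}S)$.
\end{lemma}

\begin{proof}
We have $\dot\tau C_y\subseteq C_w$ and $\dot\tau\Hess(\tau^{-1}S,H)=\Hess(S,H)$. Hence $\dot\tau Y_y(\tau^{-1}S)\subseteq Y_w(S)$. By Proposition~\ref{prop.paving} both sides are irreducible of dimension $|\inv_H(w)|$, so their closures agree.
\end{proof}

Let $\omega$ be a fundamental weight and $\xi_\omega$ a highest weight vector of the corresponding irreducible representation $V(\omega)$. For $v,y\in W$ and an operator $A$ on $V(\omega)$, define the scalar $m^\omega_{v,y}(A)$ by requiring that the component of $A\dot y\xi_\omega$ of weight $v\omega$ be $m^\omega_{v,y}(A)\,\dot v\xi_\omega$. For $g\in G$ we then have
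\begin{equation}\label{eqn.minors}
g\dot yB\in\mathcal{O}_v\iff m^\omega_{v,y}(g)\neq0\ \text{ for every fundamental weight }\omega.
\end{equation}
We use the standard Weyl group representatives of~\cite{BZ}, so that the functions $m^\omega_{v,y}$ on $G$ are the generalized minors studied there. The following result of Berenstein and Zelevinsky~\cite[Theorem~5.8]{BZ} has its origin in Lusztig's theory of total positivity~\cite{Lusztig}.

\begin{fact}\label{fact.BZ}
For every sequence $\beta_1,\ldots,\beta_k$ of simple roots,
\[
m^\omega_{v,y}\big(\exp(t_1E_{\beta_1})\cdots\exp(t_kE_{\beta_k})\big)
\]
is a polynomial in $t_1,\ldots,t_k$ with nonnegative integer coefficients.
\end{fact}

\begin{lemma}\label{lemma.positive}
If $v\leq y$, then $\exp(N)\dot yB\in\mathcal{O}_v$.
\end{lemma}

\begin{proof}
Fix a fundamental weight $\omega$ and write $m=m^\omega_{v,y}$. Taking the coefficient of $t_1\cdots t_k$ in Fact~\ref{fact.BZ} gives $m(E_{\beta_1}\cdots E_{\beta_k})\geq0$ for every sequence of simple roots.

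The open neighborhood $\mathcal{O}_v$ of $\dot vB\in\overline{C_y}$ meets $C_y=U\dot yB/B$. By~\eqref{eqn.minors}, the function $m$ is not identically zero on $U$. Each element of $U$ acts on $V(\omega)$ as a linear combination of products $E_{\beta_1}\cdots E_{\beta_k}$ with $k\geq0$, so $m$ is positive on at least one such product. It follows that
\[
m(\exp(N))=\sum_{k\geq0}\frac{1}{k!}\sum_{\beta_1,\ldots,\beta_k\in\Delta}m(E_{\beta_1}\cdots E_{\beta_k})>0 .
\]
The lemma now follows from~\eqref{eqn.minors}.
\end{proof}

The map $(u,S)\mapsto\Ad(u^{-1})(S)$ is an isomorphism $U\times\ft_\reg\to\ft_\reg+\fu$. Thus there is a morphism $\ft_\reg\to U$, $S\mapsto u_S$, characterized by
\[
\Ad(u_S^{-1})(S)=S+N.
\]
Let $\rho^\vee\in\ft_\reg$ be the element on which every simple root takes the value $1$. Since $[\rho^\vee,N]=N$, we have $\Ad(\exp(-N))(\rho^\vee)=\rho^\vee+N$, so $u_{\rho^\vee}=\exp(N)$. By Lemma~\ref{lemma.positive}, the open set
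\[
\ft':=\{S\in\ft_\reg\mid u_S\dot yB\in\mathcal{O}_v\text{ for all }v\leq y\text{ in }W\}
\]
contains $\rho^\vee$. Therefore $\ft^\circ:=\bigcap_{\tau\in W}\tau(\ft')$ is dense and open in $\ft$. Note that it does not depend on $H$.

\begin{theorem}\label{thm.semisimple}
Let $S\in\ft^\circ$, let $H$ be a Hessenberg space, and let $v,w\in W$. The following are equivalent.
\begin{enumerate}
\item $Y_v(S)\cap Z_w(S)\neq\emptyset$.
\item $\dot vB\in Z_w(S)$.
\item $\tau_w^{-1}v\leq y_w$.
\end{enumerate}
\end{theorem}

\begin{proof}
The variety $Z_w(S)$ is $T$-stable and $\dot vB\in Y_v(S)\subseteq\mathcal{O}_v$, so (1) and (2) are equivalent by Fact~\ref{fact.contract}. Since $\ft^\circ$ is $W$-stable, Lemma~\ref{lemma.translate} reduces the equivalence of (2) and (3) to the case in which $w=y$ is $H$-admissible.

If $\dot vB\in Z_y(S)$, then $v\leq y$ because $Z_y(S)\subseteq\overline{C_y}$. Conversely, suppose $v\leq y$. As $y$ is $H$-admissible,
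\[
\Ad\big((u_S\dot y)^{-1}\big)(S)=\Ad(\dot y^{-1})(S+N)\in H,
\]
so $u_S\dot yB\in Y_y(S)$. This point lies in $\mathcal{O}_v$ because $S\in\ft'$. Fact~\ref{fact.contract} gives $\dot vB\in Z_y(S)$.
\end{proof}

When $H=H_\Delta$, the element $y_w$ is the longest element of the subgroup generated by the descents of $w$. Condition (3) then becomes the coset condition of~\cite[Theorem~1]{IPW}.

\begin{example}[Type $\mathrm{C}_2$]
Let $\alpha_1$ be the short simple root, $\Phi_H=\{\alpha_1,\alpha_2,\alpha_1+\alpha_2\}$, and $w=s_1s_2s_1$. Then $w$ is $H$-admissible and $\inv_H(w)=\{\alpha_1,\alpha_1+\alpha_2\}$. For $S\in\ft^\circ$, the surface $Z_w$ contains all six fixed points of the threefold $\overline{C_w}$. In particular it meets $Y_{s_1s_2}$, which is also two-dimensional.
\end{example}

The next example shows that the criterion fails for nilpotent elements, even when both cells are nonempty.

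\begin{example}[Type $\mathrm{A}_3$]
Let $h=(3,4,4,4)$, $w=4132$, and $v=1342$. Both permutations are $H$-admissible and $v\leq w$, so $Y_v(S)$ meets $Z_w(S)$. Now take $X=N$. Every $F\in Y_w(N)$ satisfies $F_2=F_1+V_1$, and hence $NF_2=NF_1\subseteq F_3$. The closed condition $NF_2\subseteq F_3$ therefore holds on $Z_w(N)$. It fails at every point of $C_v$, because there $NF_2$ contains a vector with leading index $2$ and $F_3$ does not. Thus $Y_v(N)\cap Z_w(N)=\emptyset$.
\end{example}

\section{A family of Hessenberg--Schubert varieties in type A}\label{sec.family}

Throughout this section $X=X_J\in\mathfrak{gl}_n(\C)$, where $J$ is arbitrary. Fix integers $d\geq2$ and $r\geq1$ with $dr\leq n$. Let $h_{d,r}$ be the Hessenberg function with $h_{d,r}(p)=(k+1)r$ for $(k-1)r<p\leq kr$ and $1\leq k<d$, and with $h_{d,r}(p)=n$ for $p>(d-1)r$. Then
\[
\Hess(X,h_{d,r})=\{F\mid XF_{kr}\subseteq F_{(k+1)r}\text{ for }1\leq k<d\}.
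\]
We describe certain Hessenberg--Schubert varieties on an open subset of this variety.

Call an $r$-dimensional subspace $M\subseteq\C^n$ \emph{free} if $M+XM+\cdots+X^{d-1}M$ has dimension $dr$. Let $\Hess^\circ\subseteq\Hess(X,h_{d,r})$ be the open set of flags $F$ such that $F_r$ is free. If $F\in\Hess^\circ$ and $M=F_r$, then comparing dimensions gives
\[
F_{kr}=M\oplus XM\oplus\cdots\oplus X^{k-1}M\quad\text{for }1\leq k\leq d.
\]
In particular, $X^{k-1}$ induces an isomorphism $M\to F_{kr}/F_{(k-1)r}$. There are therefore unique complete flags $A^1(F),\ldots,A^d(F)$ in $M$ such that
\begin{equation}\label{eqn.A}
F_{(k-1)r+a}=F_{(k-1)r}+X^{k-1}A^k_a(F)\quad\text{for }k\in[d]\text{ and }a\in[r].
\end{equation}
Conversely, a free subspace $M$, any $d$ complete flags in $M$, and any complete flag in $\C^n/(M\oplus\cdots\oplus X^{d-1}M)$ determine a point of $\Hess^\circ$. We call the last of these flags the \emph{tail} of the point.

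\begin{definition}
A sequence $\bj=(j_1,\ldots,j_r)$ in $[n]$ is \emph{spaced} if $j_1\geq d$ and $j_{i+1}\geq j_i+d$ for all $i<r$. Given such a sequence and $\pi_1,\ldots,\pi_d\in S_r$, let $w(\bj;\pi_1,\ldots,\pi_d)$ be the permutation $w\in S_n$ such that
\begin{equation}\label{eqn.w}
w((k-1)r+a)=j_{\pi_k(a)}-k+1\quad\text{for }k\in[d]\text{ and }a\in[r],
\end{equation}
and whose remaining $n-dr$ entries are decreasing.
\end{definition}

For a spaced sequence $\bj$, consider the Kempf--Laksov variety
\[
\cR_\bj=\{R=(R_1\subset\cdots\subset R_r)\mid\dim R_i=i\text{ and }R_i\subseteq V_{j_i}\text{ for all }i\}.
\]
It is an iterated projective bundle, so it is irreducible and projective of dimension $\sum_i(j_i-i)$. Since $R_{i-1}\subseteq V_{j_i-d}$, the image of $R_i$ in the $d$-dimensional space $V_{j_i}/V_{j_i-d}$ has dimension at most one. We say that $R$ is \emph{cyclic} if, for every $i$, this image generates $V_{j_i}/V_{j_i-d}$ as a $\C[X]$-module. This is an open condition on $R$. It is satisfied by some $R$, because each of these modules has a generator.

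\begin{lemma}\label{lemma.cell}
Let $R\in\cR_\bj$ be cyclic and set $M=R_r$.
\begin{enumerate}
\item The subspace $M$ is free, and $R_i=M\cap V_{j_i}$ for all $i$.
\item Let $F\in\Hess^\circ$ with $F_r=M$, and set $\pi_k=\pos(R,A^k(F))$. Then the permutation $w$ with $F\in C_w$ satisfies~\eqref{eqn.w}. It equals $w(\bj;\pi_1,\ldots,\pi_d)$ if and only if the tail of $F$ is opposite to the flag induced by $V_\bullet$ on $\C^n/F_{dr}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $i\in[r]$ and $k\in[d]$, let $q_{i,k}$ be the characteristic polynomial of $X$ on $V_{j_i}/V_{j_i-k+1}$. It has degree $k-1$. Let $f_i\in R_i\setminus R_{i-1}$. Then $q_{i,k}(X)f_i\in V_{j_i-k+1}$ by the Cayley--Hamilton theorem. On the other hand, $f_i$ generates the $k$-dimensional module $V_{j_i}/V_{j_i-k}$, so its image there is not killed by a nonzero polynomial of degree $k-1$. Hence
\begin{equation}\label{eqn.lead}
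q_{i,k}(X)f_i\text{ has leading index }j_i-k+1.
\end{equation}
These $dr$ indices are distinct because $\bj$ is spaced, so $M$ is free. The case $k=1$ shows that $R_i=M\cap V_{j_i}$. This proves (1).

For (2), fix $k$ and choose $f_1,\ldots,f_r$ as in~\eqref{eqn.pos} for the pair $(R,A^k(F))$. By~\eqref{eqn.A}, the space $F_{(k-1)r+a}$ contains $q_{i,l}(X)f_i$ for all $i$ and all $l<k$. It also contains $q_{i,k}(X)f_i$ for $i\in\{\pi_k(1),\ldots,\pi_k(a)\}$. By~\eqref{eqn.lead} these vectors form a basis of $F_{(k-1)r+a}$, with the leading indices prescribed by~\eqref{eqn.w}.

Finally, the steps of the flag induced by $V_\bullet$ on $\C^n/F_{dr}$ are labeled by the $n-dr$ unused indices. The order in which these indices occur in $w$ is the position of the tail relative to that flag. It is decreasing exactly when the two flags are opposite.
\end{proof}

\begin{theorem}\label{thm.chart}
Let $\bj$ be spaced and let $w=w(\bj;u_1^{-1},\ldots,u_d^{-1})$ for some $u_1,\ldots,u_d\in S_r$. Then $Y_w\cap\Hess^\circ\neq\emptyset$. A flag $F\in\Hess^\circ$ lies in $Z_w$ if and only if there is a complete flag $R$ in $F_r$ such that
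\[
R\in\Omega_{u_1}(A^1(F))\cap\cdots\cap\Omega_{u_d}(A^d(F))\quad\text{and}\quad R_i\subseteq V_{j_i}\text{ for all }i\in[r].
\]
\end{theorem}

\begin{proof}
Let $\widetilde Z\subseteq\cR_\bj\times\Hess^\circ$ be the closed set of pairs $(R,F)$ such that $R_r=F_r$ and $\pos(R,A^k(F))\leq u_k^{-1}$ for all $k$. Let $\varphi:\widetilde Z\to\Hess^\circ$ be the projection. We must show that $\varphi(\widetilde Z)=Z_w\cap\Hess^\circ$.

The other projection maps $\widetilde Z$ onto the open subset of $\cR_\bj$ on which $R_r$ is free, which is nonempty by Lemma~\ref{lemma.cell}. By our description of $\Hess^\circ$, it is a Zariski locally trivial bundle with fiber
\[
\overline{C_{u_1^{-1}}}\times\cdots\times\overline{C_{u_d^{-1}}}\times\Fl(\C^{n-dr}).
\]
Thus $\widetilde Z$ is irreducible, and
\begin{equation}\label{eqn.dim}
\dim\widetilde Z=\sum_{i=1}^r(j_i-i)+\sum_{k=1}^d\ell(u_k)+\binom{n-dr}{2}.
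\end{equation}
Let $\widetilde Z^\circ\subseteq\widetilde Z$ be the subset on which $R$ is cyclic, $\pos(R,A^k(F))=u_k^{-1}$ for all $k$, and the tail is opposite to the flag induced by $V_\bullet$. This subset is open and nonempty. By Lemma~\ref{lemma.cell}, $\varphi$ maps it injectively into $Y_w$. In particular, $Y_w\cap\Hess^\circ\neq\emptyset$.

We now compute $\dim Y_w$ using Proposition~\ref{prop.paving}. Divide the positions $1,\ldots,n$ into $d$ consecutive blocks of size $r$ and a last block of size $n-dr$. The Hessenberg inversions of $w$ are the inversions whose two positions lie in the same block or in adjacent blocks.
\begin{itemize}
\item There are $\sum_k\ell(u_k)+\binom{n-dr}{2}$ inversions within blocks.
\item For $k<d$, the inversions between blocks $k$ and $k+1$ are the pairs $(i,i')$ with $j_i-k+1>j_{i'}-k$, that is, with $i\geq i'$. There are $\sum_i i$ of them.
\item The entry $j_i-d+1$ of block $d$ exceeds exactly $j_i-di$ entries of the last block.
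\end{itemize}
Since $(d-1)\sum_i i+\sum_i(j_i-di)=\sum_i(j_i-i)$, the total agrees with~\eqref{eqn.dim}. As $Y_w$ is irreducible, $\varphi(\widetilde Z^\circ)$ is dense in $Y_w$.

The map $\varphi$ is proper because $\cR_\bj$ is projective. Its image is therefore the closure of $\varphi(\widetilde Z^\circ)$ in $\Hess^\circ$, which is $Z_w\cap\Hess^\circ$.
\end{proof}

\section{Cells meeting a Hessenberg--Schubert variety}\label{sec.hard}

We now take $d=2$, so that the Hessenberg variety is defined by the single condition $XF_r\subseteq F_{2r}$. Theorem~\ref{thm.chart} then involves three flags in $F_r$, namely $A^1(F)$, $A^2(F)$, and the flag induced by $V_\bullet$. We use them to encode the following problem.

\begin{definition}
An instance of the \emph{three flag problem} of size $r$ consists of permutations $\sigma_1,\sigma_2,u_1,u_2\in S_r$ and integers $1\leq p_1<\cdots<p_m\leq r$. A \emph{solution} is a permutation $z\in S_r$ such that
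\begin{equation}\label{eqn.solution}
\sigma_1^{-1}z\leq u_1,\qquad\sigma_2^{-1}z\leq u_2,\qquad\text{and}\qquad z(i)\leq p_i\text{ for all }i\in[m].
\end{equation}
\end{definition}

\begin{prop}\label{prop.encode}
Let $J$ be a set of simple roots of $\mathfrak{gl}_n(\C)$ with $|J|\geq4r$. From $J$ and an instance of the three flag problem of size $r$, one can construct $v,w\in S_n$ in time polynomial in $n$ with the following property. The cells $Y_v$ and $Y_w$ of $\Hess(X_J,h_{2,r})$ are nonempty, and $Y_v\cap Z_w\neq\emptyset$ if and only if the instance has a solution.
\end{prop}

\begin{proof}
At least $2r$ roots $\alpha_a\in J$ have $a<n-2r$. Taking every second one, we obtain a spaced sequence $\bt=(t_1,\ldots,t_r)$ with $t_r\leq n-2r$ and $\alpha_{t_i-1}\in J$ for all $i$. Define a second spaced sequence $\bj$ by
\[
j_i=t_{p_i}\text{ for }i\leq m\qquad\text{and}\qquad j_i=n-2r+2i\text{ for }m<i\leq r.
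\]
Set $v=w(\bt;\sigma_1,\sigma_2)$ and $w=w(\bj;u_1^{-1},u_2^{-1})$. Both cells are nonempty by Theorem~\ref{thm.chart}.

Let $F$ be any point of $Y_v$. Then $M=F_r$ has a basis with leading indices $t_1,\ldots,t_r$. Use this basis to identify $M$ with $\C^r$, so that the standard flag of $\C^r$ is the flag $Q$ with $Q_i=M\cap V_{t_i}$. Since $\alpha_{t_i-1}\in J$, the matrix $X_J$ acts on $V_{t_i}/V_{t_i-2}$ as a single Jordan block. Every vector with leading index $t_i$ therefore generates this quotient, and $Q\in\cR_\bt$ is cyclic. By Lemma~\ref{lemma.cell}, $F\in\Hess^\circ$ and $A^k(F)\in C_{\sigma_k}\subseteq\Fl(\C^r)$ for $k=1,2$.

We have $M\cap V_{j_i}=Q_{p_i}$ for $i\leq m$, and $M\subseteq V_{j_i}$ for $i>m$. Theorem~\ref{thm.chart} thus says that $F\in Z_w$ if and only if there exists $R\in\Fl(\C^r)$ with
\begin{equation}\label{eqn.three}
R\in\Omega_{u_1}(A^1(F))\cap\Omega_{u_2}(A^2(F))\quad\text{and}\quad R_i\subseteq Q_{p_i}\text{ for all }i\in[m].
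\end{equation}
When $A^1(F)$, $A^2(F)$, and $R$ are the permutation flags of $\sigma_1$, $\sigma_2$, and $z$, condition~\eqref{eqn.three} is exactly~\eqref{eqn.solution}.

Suppose $F\in Y_v\cap Z_w$ and choose $R$ as in~\eqref{eqn.three}. Act on the triple $(A^1(F),A^2(F),R)$ by $\mathrm{diag}(s^r,s^{r-1},\ldots,s)\in GL_r(\C)$ and let $s\to0$. This subgroup fixes $Q$ and contracts each Schubert cell to its permutation flag. The limit is the triple of permutation flags of $\sigma_1$, $\sigma_2$, and some $z\in S_r$. The conditions in~\eqref{eqn.three} are closed and invariant under the action, so $z$ is a solution.

Conversely, suppose $z$ is a solution. Starting from any $F\in Y_v$, define $F'\in\Hess^\circ$ by keeping $M$ and the tail, and taking $A^k(F')$ to be the permutation flag of $\sigma_k$. Then $F'\in Y_v$ by Lemma~\ref{lemma.cell}. The permutation flag of $z$ satisfies~\eqref{eqn.three} for $F'$, so $F'\in Z_w$.
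\end{proof}

It remains to show that the three flag problem is hard. It is a close relative of the intersection problem for three matroids, whose hardness goes back to Lawler~\cite{Lawler}. We use \emph{numerical three-dimensional matching}, which is NP-complete~\cite[Problem~SP16]{GJ}. Its input is an integer $b$ and three multisets $\mathcal{A}_1,\mathcal{A}_2,\mathcal{A}_3$, each consisting of $m$ positive integers. It asks whether these integers can be partitioned into $m$ triples, each having sum $b$ and one entry from each multiset.

\begin{lemma}\label{lemma.NP}
It is NP-complete to decide whether an instance of the three flag problem has a solution.
\end{lemma}

\begin{proof}
The problem is in NP because Bruhat order can be tested in polynomial time. Consider an instance of numerical three-dimensional matching, and write $\mathcal{A}_k=\{a_{k,1}\leq\cdots\leq a_{k,m}\}$. We may assume that $\sum_{k,l}a_{k,l}=mb$, since otherwise there is no matching.

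An \emph{item} is a triple $(l_1,l_2,l_3)\in[m]^3$ with $a_{1,l_1}+a_{2,l_2}+a_{3,l_3}=b$, and its \emph{$k$-th value} is $a_{k,l_k}$. Let $r\leq m^3$ be the number of items. Call a set $I$ of $m$ items \emph{good} if, for all $k$ and $l$, the $l$-th smallest of the $k$-th values of the items in $I$ is at most $a_{k,l}$.

A matching gives a good set. Conversely, let $I$ be good. Adding its $3m$ defining inequalities gives $mb\leq mb$, so each is an equality. The $k$-th values of the items in $I$ then form the multiset $\mathcal{A}_k$ for each $k$, and we obtain a matching. Hence a matching exists if and only if a good set exists.

Label the items by $[r]$ so that their third values are nondecreasing, and let $\sigma_3$ be the identity. For $k=1,2$, choose $\sigma_k\in S_r$ so that the $k$-th values of $\sigma_k(1),\ldots,\sigma_k(r)$ are nondecreasing. Let $n_{k,l}$ be the number of items whose $k$-th value is at most $a_{k,l}$. Then $I$ is good if and only if the $l$-th smallest element of $\sigma_k^{-1}(I)$ is at most $n_{k,l}$ for all $k$ and $l$. We may assume that $n_{k,l}\geq l$ for all $k$ and $l$, since otherwise no good set exists. Put
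\[
p_{k,l}=l+\min_{l'\geq l}\,(n_{k,l'}-l').
\]
Then $P_k=\{p_{k,1}<\cdots<p_{k,m}\}$ is a subset of $[r]$. Compare $m$-element subsets of $[r]$ entrywise after sorting. With this order,
\[
I\text{ is good}\iff\sigma_k^{-1}(I)\leq P_k\text{ for }k=1,2,3.
\]

For $k=1,2$, let $u_k$ be the longest permutation with $u_k([m])=P_k$. By the tableau criterion~\cite[Theorem~2.6.3]{BB}, $x\leq u_k$ if and only if $x([m])\leq P_k$. Finally, set $p_i=p_{3,i}$. If $z$ satisfies~\eqref{eqn.solution}, then $z([m])$ is good. If $I$ is good, then any permutation $z$ whose first $m$ entries list $I$ in increasing order satisfies~\eqref{eqn.solution}. This gives the required polynomial time reduction.
\end{proof}

\begin{theorem}\label{thm.hard}
Let $\varepsilon>0$, and let $J_n$ be sets of simple roots of $\mathfrak{gl}_n(\C)$, computable in time polynomial in $n$, with $|J_n|\geq n^\varepsilon$ for large $n$. Given $n$, $r$, and $v,w\in S_n$, it is NP-hard to decide whether $Y_v\cap Z_w\neq\emptyset$ in $\Hess(X_{J_n},h_{2,r})$.
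\end{theorem}

\begin{proof}
Fix an integer $c\geq1/\varepsilon$ and an integer $n_0$ such that $|J_n|\geq n^\varepsilon$ for $n\geq n_0$. Given an instance of the three flag problem of size $r$, take $n=\max(n_0,(4r)^c)$. Then $|J_n|\geq4r$ and $n$ is polynomial in $r$. Now apply Proposition~\ref{prop.encode} and Lemma~\ref{lemma.NP}.
\end{proof}

\begin{remark}
The same hardness holds for regular nilpotent Hessenberg varieties in types B, C, and D. Let $L$ be a standard Levi subgroup of type $\mathrm{A}_{n-1}$, and let $\Phi_H$ be the union of $\Delta$ with the roots of $L$ determined by $h_{2,r}$. The element $N$ differs from the regular nilpotent element of $\operatorname{Lie}(L)$ by an element of the nilradical of the corresponding parabolic subalgebra. This nilradical is $\Ad(L)$-stable and lies in $H$. The cells indexed by the Weyl group of $L$ therefore coincide with the type A cells above, and so do their closures.
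\end{remark}

\section{Containment and Schubert calculus}\label{sec.contain}

Our last application of Theorem~\ref{thm.chart} takes $d=3$ and places no condition on $J$. Assume $n\geq6r$, and consider the spaced sequences
\[
\bt=(3,6,\ldots,3r)\quad\text{and}\quad\bj=(3r+3,3r+6,\ldots,6r).
\]
Let $w_0$ denote the longest element of $S_r$.

\begin{theorem}\label{thm.contain}
Let $u_1,u_2,u_3\in S_r$, and set $v=w(\bt;w_0,w_0,w_0)$ and $w=w(\bj;u_1^{-1},u_2^{-1},u_3^{-1})$. For every $J\subseteq\Delta$, the cells $Y_v$ and $Y_w$ of $\Hess(X_J,h_{3,r})$ are nonempty, and
\[
Y_v\subseteq Z_w\iff[\overline{C_{u_1}}]\cdot[\overline{C_{u_2}}]\cdot[\overline{C_{u_3}}]\neq0\ \text{ in }H^*(\Fl(\C^r)).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{thm.chart}, both cells are nonempty and $Y_v\cap\Hess^\circ$ is dense in $Y_v$. Every $F\in Y_v$ satisfies $F_r\subseteq V_{3r}\subseteq V_{j_1}$. The same theorem therefore shows that $F\in Y_v\cap\Hess^\circ$ lies in $Z_w$ if and only if
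\begin{equation}\label{eqn.schubert}
\Omega_{u_1}(A^1(F))\cap\Omega_{u_2}(A^2(F))\cap\Omega_{u_3}(A^3(F))\neq\emptyset.
\end{equation}

If the product of Schubert classes is nonzero, then the three Schubert varieties meet for every choice of reference flags. Hence $Y_v\cap\Hess^\circ\subseteq Z_w$, and so $Y_v\subseteq Z_w$.

Conversely, suppose $Y_v\subseteq Z_w$. Fix a cyclic $Q\in\cR_\bt$ and set $M=Q_r$. By Lemma~\ref{lemma.cell}, any three flags in $M$ that are opposite to $Q$ arise as $A^1(F),A^2(F),A^3(F)$ for some $F\in Y_v\cap\Hess^\circ$. Thus~\eqref{eqn.schubert} holds for a dense open set of triples of flags. By Kleiman's transversality theorem~\cite{Kleiman}, the intersection for a general triple has the expected dimension and represents the product of the three classes. It is a nonempty subvariety of a projective variety, so its class is nonzero.
\end{proof}

Every Schubert structure constant of $\Fl(\C^r)$ is the degree of such a triple product. A rule for containment of Hessenberg--Schubert varieties, even in the regular semisimple case alone, would therefore give a rule for the Schubert vanishing problem; see~\cite{PR} for background on that problem. We do not know whether containment is NP-hard.

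\begin{example}
Let $r=2$ and $n=12$, so that $v=[6,3,5,2,4,1,12,11,10,9,8,7]$. In $H^*(\mathbb{P}^1)$, a product of Schubert classes is nonzero exactly when at most one factor is the class of a point. For every $J$, the cell $Y_v$ is thus contained in $Z_w$ when
\[
w=[9,12,11,8,10,7,6,5,4,3,2,1],
\]
and it is not contained in $Z_w$ when $w=[9,12,8,11,10,7,6,5,4,3,2,1]$.
\end{example}

\end{document}
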